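\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\def\QED{\hfill {\bf Q.E.D.}}

\title{\bf Single beam interference alignment with dependent channel
extensions: a short proof and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Luo proved that single beam vector space interference alignment (IA)
serves at most $NL+N^2/4$ users on a generic interference channel of diversity
order $L$, where $N$ is the smaller of the transmit and receive dimensions.
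We give a self-contained proof, about one page long, of the stronger bound
$NL+N-1$. The same argument yields their bound of $(M_r+M_t)T-1$ users for an
$M_t\times M_r$ channel with $T$ independent extensions, and shows that it
remains valid under arbitrary block fading. We record an IA solution as a
low-rank matrix, choose sparse row and column bases for a principal submatrix
by a method of Golovnev, Regev and Weinstein, and count parameters once.
\end{abstract}

\section{Introduction}

Interference alignment (IA) promises large gains when a network can code over
many independent channel extensions. A real channel offers only finitely many
extensions, and these may be dependent. This paper revisits a question raised
by Sun and Luo \cite{SL}: on such a channel, how many users can each send one
data stream free of interference?

\subsection{Prior Work}

Cadambe and Jafar \cite{CJ} showed that the $K$-user single antenna (SISO)
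interference channel (IC) has $K/2$ degrees of freedom (DoF) when the number of
independent extensions is unbounded. Without extensions the gain is far
smaller. Yetis et al.\ \cite{YGJK}, Razaviyayn et al.\ \cite{RLL} and Bresler
et al.\ \cite{BCT} bounded it for the multiple antenna (MIMO) IC by comparing
the number of zero-forcing equations with the number of unknowns. For finitely
many independent extensions, Bresler and Tse \cite{BT} determined the DoF of
vector space IA for three SISO users. Li and \"Ozg\"ur \cite{LO} bounded the
per-user gap to $1/2$ for $K\ge4$. These two works allow many streams per user
and do not limit the number of users.

The closest work is \cite{SL}. Its main result \cite[Theorem 3.2]{SL} is the
single beam bound
\begin{equation}\label{eq:SL}
K\le NL+\frac{N^2}{4},
\end{equation}
where $L$ is the diversity order and $N$ is the smaller of the transmit and
receive dimensions. The proof lifts the IA condition to a larger space and
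proceeds by induction on $N$. Each step applies the induction hypothesis to a
subspace attached to every receiver, eliminates the variables constrained by
these subspaces, and counts the rest using transcendence degree. Subspaces of
codimension one need a separate argument. A different induction, based on the
supports of the beamformers, gives a sharper bound for independent extensions
\cite[Theorem 3.1]{SL}. We know of no other proof of \eqref{eq:SL}.

Our main tool comes from index coding. To bound the minrank of a random graph,
Golovnev, Regev and Weinstein \cite[Lemma 4]{GRW} showed that every square
matrix has a principal submatrix of no larger relative rank with sparse row and
column bases. Alon et al.\ \cite{ABGMM} extended the minrank bound to infinite
fields by writing that submatrix as a rational function of the entries of those
bases.

\subsection{Contributions of This Work}

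Our contributions are the following.

(i) We give a short proof of \eqref{eq:SL}, consisting of
Section~\ref{sec:tools} and the few lines of Section~\ref{sec:mainproof}. It
needs no lifted IA problem, no induction on the dimension, no exceptional case
and no field theory. Beyond linear algebra, it uses only the fact that a smooth
map into a space of higher dimension has an image of measure zero.

(ii) The proof replaces the term $N^2/4$ in \eqref{eq:SL} by $N-1$. In
particular, the single beam DoF of a SISO IC is less than $L+1$, however many
extensions are used.

(iii) Both upper bounds of \cite{SL} become instances of one rank inequality,
Proposition~\ref{prop:rank}. The bound for independent extensions then extends
to block fading with no further work.

Several ingredients are borrowed. Lemma~\ref{lem:sparse} is a block version of
the sparse basis lemma of \cite{GRW}, and we use it together with the rational
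parametrization of \cite{ABGMM}. Solving a zero-forcing equation for one
channel coefficient goes back to \cite{RLL}. Setting aside the links whose
equations are vacuous is an idea of \cite{SL}. Low-rank formulations of IA have
also been used for numerical transceiver design, for example in \cite{FZS}. The
new point is that sparse bases make the vacuous links harmless, so that a single
count suffices. Everything needed for our upper bounds is proved below.

\section{System Model}

\subsection{Channel Diversity Order}

There are $K$ users, with $M_t$ antennas per transmitter and $M_r$ antennas per
receiver, who code over $T$ channel extensions. Put
\[
N_t=M_tT,\qquad N_r=M_rT,\qquad N=\min\{N_t,N_r\}.
\]
Following \cite{SL}, the channel has \emph{diversity order} $L$ if the matrix
from transmitter $j$ to receiver $k$ is
\begin{equation}\label{eq:model}
H_{kj}=\tau_{kj}^1A_1+\dots+\tau_{kj}^LA_L,\qquad 1\le k,j\le K,
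\end{equation}
for fixed linearly independent matrices $A_1,\dots,A_L\in\C^{N_r\times N_t}$.
The phrase ``almost all'' refers to Lebesgue measure on the coefficients
$\tau_{kj}^l$. A statement valid for almost all coefficients thus holds with
probability one whenever they have a joint density.

\medskip\noindent
\textbf{Example 2.1}: In a SISO IC the $A_l$ are diagonal $T\times T$ matrices,
so $N=T$ and $L\le T$. This includes the $L$-tap channel observed on $T$
subcarriers.

\medskip\noindent
\textbf{Example 2.2}: In a \emph{block fading} MIMO IC, the slots $1,\dots,T$
are partitioned into coherence blocks $\mathcal T_1,\dots,\mathcal T_B$. The
matrix $H_{kj}$ is block diagonal, and its $t$-th diagonal block equals
$H_{kj}^\beta\in\C^{M_r\times M_t}$ for all $t\in\mathcal T_\beta$. The
coefficients are the entries of the matrices $H_{kj}^\beta$. The case $B=T$
gives independent extensions, and $B=1$ gives constant extensions.

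\subsection{IA Condition}

A \emph{single beam IA scheme} consists of transmit vectors $v_j\in\C^{N_t}$
and receive vectors $u_k\in\C^{N_r}$ such that $u_k^HH_{kj}v_j=0$ for $k\ne j$
and $u_k^HH_{kk}v_k\ne0$ for all $k$. It achieves $K/T$ DoF. After rescaling
each $u_k$, these conditions read
\begin{equation}\label{eq:IA}
u_k^HH_{kj}v_j=\delta_{kj},\qquad 1\le k,j\le K,
\end{equation}
where $\delta_{kj}$ is the Kronecker delta.

\section{Main Results}

We begin with block fading. The case $B=T$ of the following theorem is
\cite[Theorem 3.1(a)]{SL}. The proof is in Section~\ref{sec:block}.

\begin{theorem}\label{thm:block}
For almost all block fading channels as in Example 2.2, a single beam IA scheme
exists only if
\[
K\le (M_r+M_t)T-1.
\]
\end{theorem}

Remark: By \cite[Theorem 2]{RLL}, almost every $M_t\times M_r$ IC with
$M_r+M_t-1$ users and no extensions admits a single beam IA scheme. Giving each
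slot its own group of users serves $(M_r+M_t-1)T$ users. Hence the best single
beam DoF lies in $[M_r+M_t-1,\,M_r+M_t)$ for every partition into coherence
blocks.

\medskip
The main theorem allows arbitrary matrices $A_l$. It is proved in
Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Fix $A_1,\dots,A_L\in\C^{N_r\times N_t}$. For almost all coefficients
$(\tau_{kj}^l)$, the channel \eqref{eq:model} admits a single beam IA scheme
only if
\begin{equation}\label{eq:main}
K\le NL+N-1.
\end{equation}
\end{theorem}

Since
\[
\frac{N^2}{4}-(N-1)=\frac{(N-2)^2}{4}\ge0,
\]
Theorem~\ref{thm:main} implies \eqref{eq:SL} for all $N$ and $L$. It gives a
strictly smaller integer bound whenever $N\ge4$. The hypothesis in \cite{SL}
that some combination of the $A_l$ has full rank is not needed.

As noted in \cite{SL}, a $1\times L$ IC with $N$ constant extensions has
diversity order $L$ and serves $NL$ users, by zero-forcing within each slot.
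Thus \eqref{eq:main} is within $N-1$ users of the best bound that depends only
on $N$ and $L$.

\begin{coro}\label{cor:SISO}
For almost all SISO channels of diversity order $L$ with $T$ extensions, the
DoF of a single beam IA scheme is at most
$\min\big\{L+1-\frac1T,\ \sqrt{5K/4}\big\}$.
\end{coro}

\noindent\emph{Proof of Corollary \ref{cor:SISO}:}
Here $N=T$, and dividing \eqref{eq:main} by $T$ gives the first bound. Since
$L\le T$, we also have $K\le T^2+T-1\le 5T^2/4$, which is equivalent to
$K/T\le\sqrt{5K/4}$. \QED

\section{Algebraic Tools}\label{sec:tools}

Fix a nonempty set $\Pi$ of positions in a $p\times q$ matrix, with at most $a$
positions in each column and at most $b$ in each row. Let $\M$ be the space of
complex $p\times q$ matrices that vanish outside $\Pi$, with the bilinear
pairing
\[
\langle P,Q\rangle=\sum_{\pi\in\Pi}P(\pi)Q(\pi).
\]
For Theorem~\ref{thm:main}, $\M$ will simply be the space of column vectors of
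length $L$ (with $a=L$, $b=1$), or of row vectors of length $L$ (with $a=1$,
$b=L$).

We regard $X=(X_{kj})\in\M^{K\times K}$ as a $Kp\times Kq$ matrix with blocks
$X_{kj}$. For $S\subseteq\{1,\dots,K\}$, let $X_S$ be the submatrix formed by
the blocks $X_{kj}$ with $k,j\in S$.

\subsection{Sparse Row and Column Bases}

Let $Y$ be a matrix of rank $r\ge1$. Choose $r$ independent rows of $Y$,
forming a matrix $R$, and $r$ independent columns, forming a matrix $C$. We
call the union of these rows and columns a \emph{cross} of $Y$. If $W$ is the
$r\times r$ submatrix where they meet, then $W$ is invertible and
\begin{equation}\label{eq:cross}
Y=CW^{-1}R.
\end{equation}
To check this standard identity, write $Y=CF$ and restrict to the chosen rows.
This gives $R=WF$. As $R$ has rank $r$, so does $W$, and $F=W^{-1}R$.

\begin{lemma}\label{lem:sparse}
Suppose that $X\in\M^{K\times K}$ has nonzero diagonal blocks and that
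$K\ge(a+b)\rank X$. Then for some nonempty $S$, the matrix $Y=X_S$ has a cross
containing fewer than $e$ nonzero entries, where $e$ is the number of nonzero
blocks of $Y$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{lem:sparse}:}
Put $c=a+b\ge2$, and let $S$ be a smallest nonempty set with
$|S|\ge c\rank X_S$. Write $Y=X_S$, $m=|S|$ and $r=\rank Y$. Then $m\ge cr$,
and $r\ge1$ because the diagonal blocks are nonzero. Let $d_k$ be the number of
nonzero blocks in block row $k$ of $Y$. Relabel the users so that
$S=\{1,\dots,m\}$ and $d_1\le\dots\le d_m$.

For $0\le i<r$, the set $S_i=\{1,\dots,ci+1\}$ is smaller than $S$, so
$c\rank X_{S_i}>ci+1$. Hence the first $ci+1$ block rows of $Y$ have rank at
least $i+1$. We can therefore choose independent rows $y_0,\dots,y_{r-1}$ of
$Y$ one after another, taking $y_i$ from the first $ci+1$ block rows. A row has
at most $b$ nonzero entries in each block, so the number of nonzero entries of
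$y_i$ is at most
\[
b\,d_{ci+1}\le\frac bc\,(d_{ci+1}+\dots+d_{ci+c}).
\]
Summing over $i$ shows that these $r$ rows have at most $be/c$ nonzero entries
in total.

Now keep $S$, but order its members by the number of nonzero blocks in their
block columns. The same argument gives $r$ independent columns of $Y$ with at
most $ae/c$ nonzero entries in total. The chosen rows and columns share a
nonzero entry, since they meet in an invertible matrix. Their cross thus
contains at most $be/c+ae/c-1=e-1$ nonzero entries. \QED

\subsection{Solvability of Generic Equations by Low-Rank Matrices}

\begin{proposition}\label{prop:rank}
For almost all $G\in\M^{K\times K}$, every $X\in\M^{K\times K}$ with
\begin{equation}\label{eq:system}
\langle G_{kj},X_{kj}\rangle=\delta_{kj},\qquad 1\le k,j\le K,
\end{equation}
satisfies $K\le(a+b)\rank X-1$.
\end{proposition}

\noindent\emph{Proof of Proposition \ref{prop:rank}:}
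Suppose that \eqref{eq:system} has a solution $X$ with $K\ge(a+b)\rank X$. Its
diagonal blocks are nonzero, so Lemma~\ref{lem:sparse} provides $Y=X_S$, with
$e$ nonzero blocks, and a cross of $Y$ with $n<e$ nonzero entries. The
\emph{type} of this configuration consists of $S$, the indices of the rows and
columns of the cross, and the set of positions at which $Y$ is nonzero. There
are finitely many types. It is therefore enough to show that the matrices $G$
admitting a given type form a set of measure zero.

Fix the type, and let $z\in\C^n$ list the nonzero entries of the cross. By
\eqref{eq:cross}, $Y=Y(z)$ is a rational function of $z$, and this function
depends only on the type. In each of the $e$ nonzero blocks $Y_{kj}$, fix a
position $\pi_{kj}$ that the type declares nonzero. Then \eqref{eq:system}
gives
\begin{equation}\label{eq:solve}
G_{kj}(\pi_{kj})=
\frac{\delta_{kj}-\sum_{\pi\in\Pi\setminus\{\pi_{kj}\}}G_{kj}(\pi)Y_{kj}(\pi)}
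{Y_{kj}(\pi_{kj})}.
\end{equation}
Of the $D=K^2|\Pi|$ coordinates of $G$, these $e$ are thus fixed rational
functions of $z$ and the other $D-e$. The functions are smooth on the open set
where $\det W$ and the denominators in \eqref{eq:solve} are nonzero. So $G$
lies in the image of a fixed smooth map from an open subset of $\C^{n+D-e}$ to
$\C^D$. Since $n+D-e<D$, this image has measure zero. \QED

\medskip
Remark: Any $D$ rational functions of fewer than $D$ variables satisfy a
nonzero polynomial relation. The exceptional set in
Proposition~\ref{prop:rank} therefore lies in a hypersurface. Consequently both
theorems also hold on a nonempty Zariski open set of channels.

\section{Proof of Theorem \ref{thm:block}}\label{sec:block}

Let $\M$ consist of the block diagonal matrices with $B$ diagonal blocks of
size $M_r\times M_t$, so that $a=M_r$ and $b=M_t$. Given a solution of
\eqref{eq:IA}, denote by $u_k^t\in\C^{M_r}$ and $v_j^t\in\C^{M_t}$ the parts of
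$u_k$ and $v_j$ in slot $t$. Define
\[
G_{kj}=\diag(H_{kj}^1,\dots,H_{kj}^B),\qquad
X_{kj}=\diag(X_{kj}^1,\dots,X_{kj}^B),\qquad
X_{kj}^\beta=\sum_{t\in\mathcal T_\beta}\overline{u_k^t}\,(v_j^t)^\top .
\]
Then $\langle G_{kj},X_{kj}\rangle=u_k^HH_{kj}v_j=\delta_{kj}$.

Grouping the rows and columns of $X$ by $\beta$ turns $X$ into the direct sum
of the $B$ matrices
\[
(X_{kj}^\beta)_{k,j}=\sum_{t\in\mathcal T_\beta}\overline{u^t}\,(v^t)^\top,
\]
where $u^t$ stacks $u_1^t,\dots,u_K^t$ and $v^t$ stacks $v_1^t,\dots,v_K^t$.
Hence $\rank X\le\sum_\beta|\mathcal T_\beta|=T$. The coordinates of $G$ are
exactly the channel coefficients, so Proposition~\ref{prop:rank} gives
$K\le(M_r+M_t)T-1$ for almost all channels. \QED

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminary Analysis}

The following discussion is motivation only. Suppose that $N=N_t$. The numbers
$u_k^HA_lv_j$ form a $KL\times K$ matrix of rank at most $N$, which depends on
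fewer than $(L+1)NK$ parameters. If each of the $K^2$ equations \eqref{eq:IA}
constrained the channel, we would obtain $K<(L+1)N$ at once. However, the
equation of link $(k,j)$ is vacuous when $u_k^HA_lv_j=0$ for every $l$, and
this is the obstacle identified in \cite{SL}. Lemma~\ref{lem:sparse} overcomes
it by finding a group of users in which such links reduce the number of
parameters at least in proportion to the number of equations.

\subsection{Proof for General $L$}\label{sec:mainproof}

Let $\{u_k,v_k\}$ solve \eqref{eq:IA}. If $N=N_t$, take $\M=\C^{L\times1}$, so
that $a=L$ and $b=1$, and put
\[
G_{kj}=(\tau_{kj}^1,\dots,\tau_{kj}^L)^\top,\qquad
X_{kj}=(u_k^HA_1v_j,\dots,u_k^HA_Lv_j)^\top .
\]
Then $\langle G_{kj},X_{kj}\rangle=u_k^HH_{kj}v_j=\delta_{kj}$. Moreover, $X$
is the product of the $KL\times N_t$ matrix with rows $u_k^HA_l$ and the
$N_t\times K$ matrix with columns $v_j$. Hence $\rank X\le N$.

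If $N=N_r$, write the same blocks as row vectors, so that $a=1$ and $b=L$. Now
$X$ is the product of the $K\times N_r$ matrix with rows $u_k^H$ and the
$N_r\times KL$ matrix with columns $A_lv_j$. Again $\rank X\le N$.

In both cases, Proposition~\ref{prop:rank} shows that for almost all
$(\tau_{kj}^l)$,
\[
K\le(L+1)N-1\le NL+\frac{N^2}{4}.
\]
\QED

{\footnotesize
\begin{thebibliography}{10}

\bibitem{SL}
R.~Sun and Z.-Q. Luo,
``Interference alignment using finite and dependent channel extensions: the
single beam case,''
{\em IEEE Transactions on Information Theory}, vol.~61, no.~1, 2015.
arXiv:1307.6125.

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar,
``Interference alignment and degrees of freedom of the $K$-user interference
channel,''
{\em IEEE Transactions on Information Theory}, vol.~54, no.~8,
pp.~3425--3441, 2008.

\bibitem{YGJK}
C.~M. Yetis, T.~Gou, S.~A. Jafar, and A.~H. Kayran,
``On feasibility of interference alignment in MIMO interference networks,''
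{\em IEEE Transactions on Signal Processing}, vol.~58, no.~9,
pp.~4771--4782, 2010.

\bibitem{RLL}
M.~Razaviyayn, G.~Lyubeznik, and Z.-Q. Luo,
``On the degrees of freedom achievable through interference alignment in a MIMO
interference channel,''
{\em IEEE Transactions on Signal Processing}, vol.~60, no.~2,
pp.~812--821, 2012.

\bibitem{BCT}
G.~Bresler, D.~Cartwright, and D.~Tse,
``Settling the feasibility of interference alignment for the MIMO interference
channel: the symmetric square case,''
arXiv:1104.0888, 2011.

\bibitem{BT}
G.~Bresler and D.~Tse,
``3 user interference channel: Degrees of freedom as a function of channel
diversity,''
in {\em Allerton Conference on Communication, Control, and Computing}, 2009,
pp.~265--271.

\bibitem{LO}
C.~T. Li and A.~\"Ozg\"ur,
``Channel diversity needed for vector space interference alignment,''
{\em IEEE Transactions on Information Theory}, vol.~62, no.~4, 2016.
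arXiv:1402.5326.

\bibitem{GRW}
A.~Golovnev, O.~Regev, and O.~Weinstein,
``The minrank of random graphs,''
{\em IEEE Transactions on Information Theory}, vol.~64, no.~11, 2018.
Numbering follows arXiv:1607.04842.

\bibitem{ABGMM}
N.~Alon, I.~Balla, L.~Gishboliner, A.~Mond, and F.~Mousset,
``The minrank of random graphs over arbitrary fields,''
{\em Israel Journal of Mathematics}, vol.~235, 2020.
arXiv:1809.01873.

\bibitem{FZS}
M.~Fu, Y.~Zhou, and Y.~Shi,
``Reconfigurable intelligent surface for interference alignment in MIMO
device-to-device networks,''
arXiv:2005.06766, 2020.

\end{thebibliography}
}

\end{document}
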